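\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\hb}{{\hat\beta}}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gn}{\mathfrak n}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LP}{\Lambda_\Phi}
\newcommand{\LS}{\Lambda_\Psi}

\title{Quantum groupoids without a modular condition on the basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measured quantum groupoid, in the sense of Lesieur and Enock, is a Hopf bimodule with left and right invariant operator-valued weights, together with a weight on the basis which obeys a modular condition. We remove this condition. The two invariant weights alone yield the antipode, a description of all invariant weights, a dual of the same kind and a bi-duality theorem. We then decide when the modular condition can be met: exactly when a canonical flow, on the center of the finite part of the basis, preserves a measure. Every flow on an abelian von Neumann algebra occurs, so the new class is strictly larger than the class of measured quantum groupoids.
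\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
For J. Kustermans and S. Vaes \cite{KV1,KV2}, a locally compact quantum group is a von Neumann algebra with a co-product, a left invariant weight and a right invariant weight. The antipode, uniqueness of the weights and duality follow from these data.

The groupoid counterpart of these data is a Hopf bimodule $(N,M,\alpha,\beta,\Gamma)$, in the sense of J.-M. Vallin \cite{V}, with left and right invariant operator-valued weights. From them, F. Lesieur \cite{L} constructed a pseudo-multiplicative unitary in the sense of \cite{EV}. His duality theorem requires more. A \emph{measured quantum groupoid} comes with a co-involution, a scaling group, and a weight $\nu$ on $N$ which is invariant under a certain flow $\gamma$. M. Enock \cite{E2}, \cite[Appendix]{E1} replaced these extra axioms by a single one: the two weights on $M$ lifted from $\nu$ must have commuting modular groups. To our knowledge, this is the weakest hypothesis under which the theory has been developed.

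The hypothesis is a real constraint. M. Enock and T. Timmermann \cite{ET} attach a Hopf bimodule with both invariant weights to every braided-commutative Yetter--Drinfeld algebra, but need a further condition to get a measured quantum groupoid. They obtain a suitable weight in several cases, notably for a properly infinite basis.

\subsection{Aims and methods}
We call \textbf{Haar bimodule} a Hopf bimodule which admits a left invariant and a right invariant normal semi-finite faithful (n.s.f.) operator-valued weight. Nothing else is assumed. We prove the following.
\begin{enumerate}
\item Every Haar bimodule has a co-involution and, for \emph{every} n.s.f. weight on $N$, a scaling group and an antipode (Theorem \ref{thA}).
\item Each left invariant weight induces a flow $\gamma$ on $N$. The left invariant weights are exactly its perturbations by $\gamma$-cocycles (Theorem \ref{thB}). The uniqueness theorem of \cite[\S5]{L} only compares weights subject to additional commutation relations.
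\item The dual of a Haar bimodule is a Haar bimodule, and the bi-dual is the original one (Theorem \ref{thC}).
\item A Haar bimodule underlies a measured quantum groupoid if and only if $\gamma$ preserves a n.s.f. trace on the center of the finite part of $N$ (Theorem \ref{thD}).
\item Every flow on an abelian $N$ occurs as $\gamma$. Hence some Haar bimodules underlie no measured quantum groupoid (Theorem \ref{thE} and Corollary \ref{cor}).
\end{enumerate}
In particular, the first three results apply to all the Hopf bimodules of \cite{ET}.

As in \cite{KV1,L}, the antipode comes from the polar decomposition of a closed involution. We define this involution by taking adjoints of convolution operators. This requires no control on the relative position of the two lifted weights. The key identity, Lemma \ref{key}, is a groupoid form of the one by which A. Van Daele \cite{VD} defines the antipode of a quantum group.

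For duality, we stabilize the basis, in the spirit of \cite{CT} and of the properly infinite case of \cite{ET}. After a cocycle perturbation Lesieur's duality theorem applies, and we come back to a corner. The examples are twists of the kind studied by P. Xu \cite{X}. They use the deformation of the modulus under twisting found by P. Fima and L. Vainerman \cite{FV}.

\subsection{Plan of the study}
Section 2 fixes notation and states what we take from \cite{L}. Section 3 contains two formulas for the co-product. The first part treats the antipode, uniqueness and duality. The second part compares Haar bimodules with measured quantum groupoids.

\section{Recalls}

\subsection{Weights and relative tensor products \cite{L,EN,T}}\label{rec}
Let $\gM=(N,M,\alpha,\beta,\Gamma)$ be a Hopf bimodule. So $\alpha$ and $\beta$ are a faithful normal representation and anti-representation of $N$ in $M$ with commuting ranges, and $\Gamma:M\to M\,{}_\beta{*}_\alpha M$ is a co-associative normal $*$-homomorphism with $\Gamma(\alpha(n)\beta(n'))=\alpha(n)\otimes\beta(n')$. The opposite Hopf bimodule exchanges $\alpha$ with $\beta$, and left with right. We fix an arbitrary n.s.f. weight $\nu$ on $N$.

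All GNS maps of n.s.f. weights on $M$ take their values in the standard space $H=L^2(M)$, with conjugation $J$. Put $\hb(n)=J\alpha(n^*)J$ and $\ha(n)=J\beta(n^*)J$. We write $D_\alpha,D_\ha,D_\beta,D_\hb$ for the dense spaces of bounded vectors with respect to $\nu$ or $\nu^o$. The operator $J$ exchanges $D_\alpha$ with $D_\hb$, and $D_\beta$ with $D_\ha$.

We abbreviate $H\,{}_\beta{\otimes}_\alpha H$ to $H_{\beta\alpha}$, and similarly for $H_{\alpha\hb}$, $H_{\ha\beta}$, $H_{\alpha\beta}$. Flips are denoted by $\Sigma$. The tensor $u\otimes v=\lambda_uv=\rho_vu$ is defined as soon as one of its factors is bounded for the action used in the tensor product. A \emph{basis} of ${}_\alpha H$ is a family $(e_k)$ in $D_\alpha$ with $\sum_k\rho_{e_k}\rho_{e_k}^*=1$, and likewise for the other actions. For $m\in M$ and $u,w\in D_\beta$ we put
$$m_{u,w}=\lambda_w^*\Gamma(m)\lambda_u\in M .$$

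Let $T$ be a n.s.f. operator-valued weight from $M$ to $\alpha(N)$. Put $\Phi=\nu\circ\alpha^{-1}\circ T$, $\Delta=\Delta_\Phi$ and $\gn_T=\cN_T\cap\cN_\Phi$. The left ideal $\gn_T$ is a core for $\LP$. An element $a\in\cN_\Phi$ belongs to $\gn_T$ if and only if $\LP(a)\in D_\hb$, and then $\|u\otimes\LP(a)\|^2=(T(a^*a)u|u)$ in $H_{\alpha\hb}$. The module $H_\hb$ has a basis in $\LP(\gn_T)$ \cite[\S2.2]{L}. By expanding along it, every $\zeta\in D_\hb$ is a limit of vectors $\zeta_i\in\LP(\gn_T)$ with $\rho_{\zeta_i}\to\rho_\zeta$ boundedly and strongly.

The weight $T$ is \emph{left invariant} if $(\id*T)\Gamma(x)=T(x)\otimes1$ for $x\in\cM_T^+$. This implies $x_{u,u}\in\cM_T^+$, and it is equivalent to
\begin{equation}\label{inv}
\Phi(x_{u,u})=(T(x)u|u)\qquad(x\in\cM_T^+,\ u\in D_\beta).
\end{equation}
The left side is the supremum of the bounded forms $(\Gamma(x)(u\otimes J\LP(e))|u\otimes J\LP(e))$ over contractions $e\in\gn_T$. So it suffices to check \eqref{inv} for a dense set of vectors $u$. Replacing $x$ by $\alpha(n^*)x\alpha(n)$ with $n\in\cN_\nu$, it also suffices to check it for $x=b^*b$ with $b\in\gn_T$.

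Right invariance of a weight $T_R$ from $M$ to $\beta(N)$ is defined symmetrically. We put $\Psi=\nu\circ\beta^{-1}\circ T_R$ and $\gn_R=\cN_{T_R}\cap\cN_\Psi$.

\subsection{Fundamental unitaries \cite[\S3]{L}}\label{fund}
Let $T$ be left invariant and $T_R$ right invariant. The following facts hold for every $\nu$. There is a unique unitary $U:H_{\alpha\hb}\to H_{\beta\alpha}$ such that, for $a\in\gn_T$ and $u,w\in D_\beta$, we have $a_{u,w}\in\gn_T$ and
\begin{equation}\label{U1}
\LP(a_{u,w})=\lambda_w^*U(u\otimes\LP(a)).
\end{equation}
Its adjoint is the pseudo-multiplicative unitary $W$. For $a,e\in\gn_T$, $u\in H$, $m\in M$, $m'\in M'$ and $n\in N$,
\begin{gather}
(1\otimes JeJ)U(u\otimes\LP(a))=\Gamma(a)(u\otimes J\LP(e)),\label{U2}\\
U(1\otimes m)=\Gamma(m)U,\quad U(m'\otimes1)=(m'\otimes1)U,\quad U(\beta(n)\otimes1)=(1\otimes\hb(n))U.\label{U3}
\end{gather}
Symmetrically, there is a unitary $V:H_{\ha\beta}\to H_{\beta\alpha}$ such that, for $x,f\in\gn_R$ and $\eta\in H$,
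\begin{gather}
(JfJ\otimes1)V(\LS(x)\otimes\eta)=\Gamma(x)(J\LS(f)\otimes\eta),\label{V1}\\
V(m\otimes1)=\Gamma(m)V,\qquad V(1\otimes\alpha(n))=(\ha(n)\otimes1)V.\label{V2}
\end{gather}
In terms of module maps $A,B:L^2(N)\to H_\beta$ and of the map $\Lambda_T$ of \cite[10.6]{EN}, formula \eqref{U1} reads
$$(B^*\otimes1)U(A\xi\otimes\Lambda_T(a))=\Lambda_T\big((B^*\otimes1)\Gamma(a)(A\otimes1)\big)\xi\qquad(\xi\in L^2(N)).$$
So $U$ does not depend on $\nu$, up to the canonical isomorphisms of relative tensor products.

For $\zeta\in D_\hb$ and $\xi\in D_\alpha$, put $c(\zeta,\xi)=\rho_\xi^*U\rho_\zeta\in M$. By \eqref{U2},
\begin{equation}\label{coef}
c(\LP(a),Je^*J\xi)=\rho_\xi^*\Gamma(a)\rho_{J\LP(e)}.
\end{equation}
Let $\widehat M$ be the von Neumann algebra generated by the $\lambda_w^*U^*\lambda_u$, with $u\in D_\beta$ and $w\in D_\alpha$. Put $\widehat\Gamma(x)=\Sigma U^*(x\otimes1)U\Sigma^*$. Then $\widehat\gM=(N,\widehat M,\alpha,\hb,\widehat\Gamma)$ is a Hopf bimodule \cite{EV}, called the \emph{dual}.

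\subsection{Measured quantum groupoids \cite[\S4 and \S8]{L}}
A \emph{co-involution} is an involutive $*$-anti-automorphism $R$ of $M$ with $R\circ\alpha=\beta$ and $\Gamma\circ R=\Ad\Sigma\circ(R*R)\circ\Gamma$. It carries left invariant weights $T$ to right invariant weights $RTR$.

A \emph{measured quantum groupoid} consists of $\gM$, a left invariant $T$, a co-involution $R$, a one-parameter automorphism group $\tau$ of $M$, and a weight $\nu$, subject to two axioms. The first is that, for $a,b\in\gn_T$,
\begin{equation}\label{ax}
\begin{aligned}
R\big((\id*\omega_{J\LP(a)})\Gamma(b^*b)\big)&=(\id*\omega_{J\LP(b)})\Gamma(a^*a),\\
\tau_t\big((\id*\omega_{J\LP(a)})\Gamma(b^*b)\big)&=(\id*\omega_{J\LP(\sigma^\Phi_t(a))})\Gamma(\sigma_t^\Phi(b^*b)).
\end{aligned}
\end{equation}
The second is the \emph{modular condition} $\nu\circ\gamma_t=\nu$, where $\gamma$ is defined by $\sigma_t^\Phi\circ\beta=\beta\circ\gamma_t$.

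\begin{theo}[Lesieur]\label{les}
The dual of a measured quantum groupoid underlies a measured quantum groupoid, with co-involution $x\mapsto Jx^*J$ and flow $\hat\gamma_t=\gamma_{-t}$. The bi-dual coincides with the original object.
\end{theo}

\section{Fundamental unitary and co-product}
Until Section \ref{exa}, $\gM$ is a Haar bimodule, with invariant weights $T$ and $T_R$. The first lemma is the pentagonal relation written on coefficients.

\begin{lemm}\label{pent}
Let $\zeta\in D_\hb$, $\xi\in D_\alpha$ and $v,w\in D_\beta$. Then $\zeta'=\lambda_w^*U(v\otimes\zeta)$ belongs to $D_\hb$ and, for all $v',w'\in H$,
$$\big(\Gamma(c(\zeta,\xi))(v\otimes v')\,\big|\,w\otimes w'\big)=\big(U(v'\otimes\zeta')\,\big|\,w'\otimes\xi\big).$$
\end{lemm}

\begin{proof}
By \eqref{U3}, $\lambda_w^*U\rho_\zeta$ intertwines $\beta$ with $\hb$, so $\zeta'\in D_\hb$. Both sides are continuous in $v'$, and we may take $v'\in D_\alpha$.

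Suppose first that $\zeta=\LP(a)$, and replace $\xi$ by $Je^*J\xi$, with $a,e\in\gn_T$. By \eqref{coef} and co-associativity, the left side is $(\Gamma(a_{v,w})(v'\otimes J\LP(e))|w'\otimes\xi)$. This equals the right side by \eqref{U2} and \eqref{U1}. Now let $e$ run through an approximate unit, and approximate $\zeta$ as in \S\ref{rec}.
\end{proof}

\begin{lemm}\label{key}
Let $\xi,\zeta\in D_\hb$, and let $(e_k)$ be a basis of ${}_\alpha H$. Put $r_k=c(\xi,e_k)^*$ and $s_k=c(\zeta,e_k)^*$. The sums $\sum r_kr_k^*$ and $\sum s_ks_k^*$ are bounded. For $u\in D_\beta$, the vector $u'=\rho_\xi^*U^*(u\otimes\zeta)$ belongs to $D_\beta$ and, with convergence in norm,
$$u'\otimes\eta=\sum_k\Gamma(r_k)(u\otimes s_k^*\eta)\qquad(\eta\in H).$$
\end{lemm}

\begin{proof}
We have $\sum r_kr_k^*=\rho_\xi^*\rho_\xi$ and $\sum s_ks_k^*=\rho_\zeta^*\rho_\zeta$, which gives the convergence. The operator $Y=\rho_\xi^*U^*\lambda_u$ satisfies $Y\hb(n)=\beta(n)Y$, so $u'=Y\zeta\in D_\beta$. For $v\in D_\beta$ and $v'\in H$, Lemma \ref{pent} gives
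\begin{align*}
\sum_k\big(u\otimes s_k^*\eta\,\big|\,\Gamma(r_k^*)(v\otimes v')\big)&=\sum_k\big(s_k^*\eta\otimes e_k\,\big|\,U(v'\otimes Y^*v)\big)\\
&=\big(U(\eta\otimes\zeta)\,\big|\,U(v'\otimes Y^*v)\big)=(\eta\otimes\zeta\,|\,v'\otimes Y^*v).
\end{align*}
The last expression and $(Y\zeta\otimes\eta|v\otimes v')$ both equal $(\alpha(n)\eta|v')$, where $n$ is the $N$-valued product $\langle\zeta,Y^*v\rangle_\hb=\langle Y\zeta,v\rangle_\beta$.
\end{proof}

\part{Haar bimodules}

\section{Antipode}

\subsection{The operator $K$}
For $v\in D_\beta$ and $X\in B(H)$, we write $X=\pi(v)$ if
\begin{equation}\label{pi}
XJd^*J=\rho_{J\LS(d)}^*V^*\lambda_v\qquad(d\in\gn_R).
\end{equation}
This determines $X$ when it exists. For a group, $\pi(v)$ is a convolution operator. Let $\mathcal G$ be the set of pairs $(v,v')$ such that $\pi(v)$ and $\pi(v')$ exist and $\pi(v')=\pi(v)^*$.

\begin{prop}
The closure of $\mathcal G$ is the graph of an anti-linear operator $K$, and $K^2$ is the identity on the domain of $K$.
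\end{prop}

\begin{proof}
Let $(v,v')\in\mathcal G$, $\eta,\eta'\in D_\alpha$ and $d,f\in\gn_R$. We compute $(\pi(v)Jd^*J\eta|Jf^*J\eta')$ in two ways by \eqref{pi}:
$$\big(V^*(v\otimes\eta)\,\big|\,Jf^*J\eta'\otimes J\LS(d)\big)=\big(Jd^*J\eta\otimes J\LS(f)\,\big|\,V^*(v'\otimes\eta')\big).$$
This identity is continuous in $(v,v')$, so it holds on the closure of $\mathcal G$. If $v=0$, then $V^*(v'\otimes\eta')$ is orthogonal to a total set for every $\eta'$, whence $v'=0$. Finally, $\mathcal G$ is stable under exchange of $v$ and $v'$.
\end{proof}

\begin{prop}
The operator $K$ is densely defined.
\end{prop}

\begin{proof}
For $x\in\gn_R$ and $a\in\gn_T$, put $\xi=\LP(x^*a)$ and $C_\xi=\rho_{\LP(a)}^*U^*V\lambda_{\LS(x)}$. By \eqref{U3}, $\rho_\xi^*U^*=\rho_{\LP(a)}^*U^*\Gamma(x)$. Hence, by \eqref{V1},
\begin{equation}\label{C}
JfJ\,C_\xi=\rho_\xi^*U^*\lambda_{J\LS(f)}\qquad(f\in\gn_R).
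\end{equation}
So $C_\xi$ depends only on $\xi$, and $C_\xi\hb(n)=\beta(n)C_\xi$. By \eqref{V2}, we also have $C_\xi\alpha(n)=\ha(n)C_\xi$.

Let $e\in D_\alpha$ and $r=c(\xi,e)^*=\rho_{\LP(a)}^*U^*\Gamma(x)\rho_e$. Then $r^*r$ is dominated by a multiple of $\rho_e^*\Gamma(x^*x)\rho_e$, so $r\in\gn_R$ by right invariance. Moreover \eqref{C} gives $rJ\LS(f)=JfJC_\xi e$, that is, $\LS(r)=C_\xi e$.

Let $\zeta$ be a second vector of the same form as $\xi$. We apply Lemma \ref{key} with $u=J\LS(f)$, so that $u'=JfJC_\xi\zeta$. By \eqref{V1},
$$JfJC_\xi\zeta\otimes\eta=\sum_k(JfJ\otimes1)V(C_\xi e_k\otimes s_k^*\eta)=(JfJ\otimes1)V(C_\xi\otimes1)\Sigma U(\eta\otimes\zeta).$$
As $f$ is arbitrary, $V^*\lambda_{C_\xi\zeta}=(C_\xi\otimes1)\Sigma U\rho_\zeta$. Using the adjoint of \eqref{C} for $\zeta$, we obtain
$$\rho_{J\LS(d)}^*V^*\lambda_{C_\xi\zeta}=C_\xi\lambda_{J\LS(d)}^*U\rho_\zeta=C_\xi C_\zeta^*Jd^*J .$$
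Thus $\pi(C_\xi\zeta)=C_\xi C_\zeta^*$. By symmetry, $(C_\xi\zeta,C_\zeta\xi)\in\mathcal G$.

The vectors $\zeta$ form a total set. So do the ranges of the $C_\xi$, because $U^*V$ is unitary. Hence the $C_\xi\zeta$ are total.
\end{proof}

\subsection{Commutation relations}

\begin{prop}\label{comm}
For $n\in N$ entire for $\sigma^\nu$, and $\xi,\zeta\in D_\alpha\cap D_\hb$, we have
$$\beta(\sigma^\nu_{i/2}(n^*))K\subset K\alpha(n),\quad\alpha(\sigma^\nu_{i/2}(n^*))K\subset K\beta(n),\quad c(\zeta,\xi)^*K\subset Kc(\xi,\zeta)^*.$$
\end{prop}

\begin{proof}
It suffices to check the inclusions on pairs $(v,v')\in\mathcal G$. We have $\lambda_{\alpha(n)v}=\Gamma(\alpha(n))\lambda_v$ and $\lambda_{\beta(n)v}=\lambda_v\alpha(\sigma^\nu_{-i/2}(n))$. Therefore
$$\pi(\alpha(n)v)=\alpha(n)\pi(v),\qquad\pi(\beta(n)v)=\pi(v)\alpha(\sigma^\nu_{-i/2}(n)).$$
Taking adjoints gives the first two inclusions.

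By Lemma \ref{key} and \eqref{V2}, the vector $v_1=c(\xi,\zeta)^*v$ lies in $D_\beta$, and $V^*\lambda_{v_1}=\sum_k(r_k\otimes1)V^*\lambda_vs_k^*$. Since $s_k^*$ commutes with $Jd^*J$, we get
$$\pi(c(\xi,\zeta)^*v)=\sum_kr_k\pi(v)s_k^*,$$
the sum being weakly convergent. Its adjoint is $\sum_ks_k\pi(v')r_k^*=\pi(c(\zeta,\xi)^*v')$.
\end{proof}

\subsection{Polar decomposition}
Write $K=ID^{1/2}$. As $K$ is an involution, $D=K^*K$ is injective and $I$ is an anti-unitary involution. The next lemma is the usual passage from an analytic generator to its group.

\begin{lemm}\label{liou}
Let $g,h:\mathbb C\to B(H)$ be entire and bounded on horizontal strips. Assume that, for all $z$,
$$h(z-\tfrac i2)^*K\subset Kg(z),\qquad g(z-\tfrac i2)^*K\subset Kh(z).$$
Then $D^{it}g(0)D^{-it}=g(t)$ and $D^{it}h(0)D^{-it}=h(t)$ for real $t$, and $Ig(0)^*I=h(0)$.
\end{lemm}

\begin{proof}
If $xK\subset Ky$, then $yK\subset Kx$ because $K$ is an involution, and so $x^*K^*\subset K^*y^*$. The second assumption thus gives $g(z-i)K^*\subset K^*h(z-\frac i2)^*$. Together with the first one, this yields $g(z-i)D\subset Dg(z)$.

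Let $u,v$ have compact spectral support for $\log D$. The entire function $z\mapsto(g(z)D^{iz}u|D^{i\bar z}v)$ has period $i$ and is bounded on horizontal strips, so it is constant. For real $z$ this is the first formula, and the second is symmetric.

For $z=-i/2$ we get $g(-\frac i2)D^{1/2}u=D^{1/2}g(0)u$. Hence
$$h(-\tfrac i2)^*ID^{1/2}u=Kg(0)u=Ig(-\tfrac i2)D^{1/2}u,$$
so $h(-\frac i2)=Ig(-\frac i2)^*I$. We conclude by applying this to $g(\cdot+\frac i2)$ and $h(\cdot+\frac i2)$.
\end{proof}

By Proposition \ref{comm}, the lemma applies to $g(z)=\alpha(\sigma_z^\nu(n))$ and $h(z)=\beta(\sigma^\nu_z(n))$. So, for all $n\in N$,
\begin{equation}\label{base}
D^{it}\alpha(n)D^{-it}=\alpha(\sigma_t^\nu(n)),\quad D^{it}\beta(n)D^{-it}=\beta(\sigma_t^\nu(n)),\quad I\alpha(n^*)I=\beta(n).
\end{equation}
Therefore the unitaries $D^{it}\otimes\Delta^{it}$ are defined on $H_{\beta\alpha}$ and on $H_{\alpha\hb}$. Also, $I\otimes J$ is defined as an anti-unitary from each of these spaces onto the other.

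Let $\cT$ be the span of the vectors $\int e^{-r(t-z)^2}\Delta^{it}\LP(a)\,dt$, with $a\in\gn_T\cap\gn_T^*$, $r>0$ and $z\in\mathbb C$. It is dense, contained in $\LP(\gn_T\cap\gn_T^*)$, and stable under $J$ and under all powers of $\Delta$ \cite[10.12]{EN}. In particular $\cT\subset D_\alpha\cap D_\hb$. For $\xi\in\cT$, the operators $\rho_{\Delta^{iz}\xi}$ are bounded on horizontal strips, for both tensor products.

\begin{prop}\label{rel}
We have $(D^{it}\otimes\Delta^{it})U=U(D^{it}\otimes\Delta^{it})$ and $(I\otimes J)U=U^*(I\otimes J)$. For $\zeta\in D_\hb$ and $\xi\in D_\alpha$,
\begin{equation}\label{DI}
D^{it}c(\zeta,\xi)D^{-it}=c(\Delta^{it}\zeta,\Delta^{it}\xi),\qquad Ic(\zeta,\xi)^*I=c(J\xi,J\zeta).
\end{equation}
\end{prop}

\begin{proof}
Put $S_\Phi=\Delta^{-1/2}J$ and $F_\Phi=\Delta^{1/2}J$. Let $\zeta=\LP(a)$ and $\xi$ belong to $\cT$, and let $u,w\in D_\beta$. By \eqref{U1}, $(c(\zeta,\xi)u|w)=(\LP(a_{u,w})|\xi)$. Since $(a^*)_{w,u}=(a_{u,w})^*$,
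$$(c(S_\Phi\zeta,F_\Phi\xi)w|u)=(S_\Phi\LP(a_{u,w})|F_\Phi\xi)=(\xi|\LP(a_{u,w})).$$
This means that
\begin{equation}\label{star}
c(\zeta,\xi)^*=c(S_\Phi\zeta,F_\Phi\xi).
\end{equation}
Proposition \ref{comm} now gives $c(F_\Phi\xi,S_\Phi\zeta)^*K\subset Kc(\zeta,\xi)$. Put
$$g(z)=c(\Delta^{iz}\zeta,\Delta^{i\bar z}\xi),\qquad h(z)=c(\Delta^{iz}J\xi,\Delta^{i\bar z}J\zeta).$$
The inclusion just obtained is the first assumption of Lemma \ref{liou} at $z=0$. The other cases follow on replacing $(\zeta,\xi)$ by $(\Delta^{iz}\zeta,\Delta^{i\bar z}\xi)$ and by $(J\xi,J\zeta)$. This proves \eqref{DI} on $\cT$.

Since $(c(\zeta,\xi)u|w)=(U(u\otimes\zeta)|w\otimes\xi)$ and $\cT$ is dense, the two relations for $U$ follow. They imply \eqref{DI} in general.
\end{proof}

\subsection{Co-involution and scaling group}
The next proof adapts an argument of \cite{KV2} and \cite[\S4]{L}.

\begin{prop}\label{gen}
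The operators $c(\zeta,\xi)$ generate $M$.
\end{prop}

\begin{proof}
By \eqref{U3} and Proposition \ref{rel},
\begin{equation}\label{mod}
\Gamma(\sigma_t^\Phi(m))=(D^{it}\otimes\Delta^{it})\Gamma(m)(D^{-it}\otimes\Delta^{-it}).
\end{equation}
Hence $\sigma_t^\Phi(m_{u,w})=\sigma_t^\Phi(m)_{D^{it}u,D^{it}w}$. So the von Neumann algebra $M_0$ generated by all the $m_{u,w}$ is $\sigma^\Phi$-invariant.

By \eqref{U1} and unitarity of $U$, $\LP(M_0\cap\cN_\Phi)$ is dense in $H$. The weak closure of $M_0\cap\cN_\Phi$ is $M_0p$, for a $\sigma^\Phi$-invariant projection $p$. Then $JpJ$ fixes a dense subspace, so $p=1$ and $\Phi$ is semi-finite on $M_0$. Takesaki's conditional expectation onto $M_0$ induces the identity on $H$. Thus $M_0=M$.

Applied to the opposite Haar bimodule, this shows that the $\rho_e^*\Gamma(m)\rho_{e'}$, with $e,e'\in D_\alpha$, generate $M$. Finally, if $(f_j)$ is a basis of $H_\hb$, then
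$$\rho_e^*\Gamma(m)\rho_{e'}=\rho_e^*U(1\otimes m)U^*\rho_{e'}=\sum_jc(mf_j,e)\,c(f_j,e')^*.\qedhere$$
\end{proof}

\begin{theo}\label{thA}
Let $\gM$ be a Haar bimodule and $\nu$ any n.s.f. weight on its basis. There is a unique pair $(R,\tau)$, made of a co-involution and a one-parameter automorphism group of $M$, which satisfies \eqref{ax} for every left invariant weight $T$. Moreover $\Gamma\circ\sigma_t^\Phi=(\tau_t*\sigma_t^\Phi)\circ\Gamma$, and the antipode $S=R\tau_{-i/2}$ satisfies
$$S(\rho_\zeta^*U^*\rho_\xi)=\rho_\zeta^*U\rho_\xi\qquad(\xi,\zeta\in\cT).$$
\end{theo}

\begin{proof}
By \eqref{DI} and Proposition \ref{gen}, $R(m)=Im^*I$ and $\tau_t=\Ad D^{it}$ preserve $M$. They do not depend on $T$, since $K$ is built from $T_R$ and $\nu$ alone.

By \eqref{coef}, $(\id*\omega_{J\LP(a)})\Gamma(b^*b)=c(\LP(b^*b),J\LP(a^*a))$. So \eqref{DI} gives \eqref{ax}. Conversely, \eqref{ax} determines $R$ and $\tau$ on all the $c(\zeta,\xi)$, by polarization and approximation, hence on $M$. The relation for $\sigma^\Phi$ is \eqref{mod}. The formula for $S$ follows from \eqref{star} and \eqref{DI}.

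We have $R^2=\id$, and $R\circ\alpha=\beta$ by \eqref{base}. It remains to compare $R$ with $\Gamma$, and it suffices to do so on $x=c(\zeta,\xi)$. For $v,w\in D_\beta$ and $v',w'\in D_\alpha$, Lemma \ref{pent} reads
$$(\Gamma(x)(v\otimes v')|w\otimes w')=\big(\lambda_w^*U(v\otimes\zeta)\,\big|\,\lambda_{v'}^*U^*(w'\otimes\xi)\big).$$
We apply this to $R(x)=c(J\xi,J\zeta)$ and use Proposition \ref{rel}:
\begin{align*}
(\Gamma(R(x))(v\otimes v')|w\otimes w')&=\big(J\lambda_{Iw}^*U^*(Iv\otimes\xi)\,\big|\,J\lambda_{Iv'}^*U(Iw'\otimes\zeta)\big)\\
&=\big(\Gamma(x)(Iw'\otimes Iw)\,\big|\,Iv'\otimes Iv\big).
\end{align*}
This says that $\Gamma(R(x))=\Sigma\,(R*R)(\Gamma(x))\,\Sigma^*$.
\end{proof}

\section{Uniqueness}

\subsection{The flow on the basis}

\begin{prop}\label{flow}
There is a flow $\gamma=\gamma^T$ on $N$ such that $\sigma_t^\Phi\circ\beta=\beta\circ\gamma_t$. It does not depend on $\nu$.
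\end{prop}

\begin{proof}
We first show that if $y\in M\cap\beta(N)'$ and $\Gamma(y)=y\otimes1$, then $y\in\alpha(N)$. By \eqref{mod}, $\Gamma(\sigma_t^\Phi(y))=\tau_t(y)\otimes1$. Integrating against a Gaussian, we get $\Gamma(y_1)=y_2\otimes1$, with $y_1$ entire for $\sigma^\Phi$ and $y_2\in\beta(N)'$.

For $u\in D_\alpha$, formula \eqref{U2} extends to all $a\in\cN_\Phi$, because $\gn_T$ is a core. Apply it to $ay_1$, with $a\in\gn_T$. Since $\Gamma(ay_1)=\Gamma(a)(y_2\otimes1)$ and $U$ is injective, we obtain
$$u\otimes\LP(ay_1)=y_2u\otimes\LP(a).$$
For $x\in\alpha(N)'$, we may either apply $x\otimes1$ to this identity or replace $u$ by $xu$. This gives $xy_2u\otimes\LP(a)=y_2xu\otimes\LP(a)$ for all $a$. Hence $y_2\in\alpha(N)$. Letting the Gaussian concentrate at $0$, we get $y\in\alpha(N)$.

Now $x=\sigma^\Phi_t(\beta(n))$ commutes with $\alpha(N)$, and $\Gamma(x)=1\otimes x$ by \eqref{mod}. The claim applies to $R(x)$, so $x\in\beta(N)$. Finally, the restriction of $\sigma^\Phi$ to $M\cap\alpha(N)'$ is $\sigma^T$, which does not depend on $\nu$.
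\end{proof}

\subsection{Amplification}
Let $\cE$ be a Hilbert space, and let $b\mapsto b^t$ be the transposition from $B(\cE)$ onto $B(\bar\cE)$. The \emph{amplification} $\widetilde\gM$ is the tensor product of $\gM$ with the pairs quantum groupoid of $B(\cE)$ from \cite{L}. Explicitly,
$$\widetilde N=N\otimes B(\cE),\qquad\widetilde M=M\otimes B(\cE)\otimes B(\bar\cE),$$
$$\tilde\alpha(n\otimes b)=\alpha(n)\otimes b\otimes1,\qquad\tilde\beta(n\otimes b)=\beta(n)\otimes1\otimes b^t.$$
We use the weight $\nu\otimes\Tr$ on $\widetilde N$. The standard space is $\widetilde H=H\otimes\cE\otimes\bar\cE\otimes\bar\cE\otimes\cE$. Its last four legs, numbered $1$ to $4$, carry the actions of $B(\cE)$ of types $\alpha,\hb,\beta,\ha$. We use primed numbers for a second copy of $\widetilde H$.

The tensor product over $B(\cE)$ contracts leg $3$ with leg $1'$ in $\widetilde H_{\beta\alpha}$, and leg $1$ with leg $2'$ in $\widetilde H_{\alpha\hb}$. The co-product is $\widetilde\Gamma(m\otimes b\otimes b')=\Gamma(m)\otimes b_1\otimes b'_{3'}$. Legs $2$ and $4$ of the first copy only provide a multiplicity. Omitting them, for $\tilde u=u\otimes e\otimes\bar f$ and $\tilde w=w\otimes e'\otimes\bar f'$ we have
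\begin{equation}\label{amp}
(m\otimes b\otimes b')_{\tilde u,\tilde w}=(be|e')\;m_{u,w}\otimes|f'\rangle\langle f|\otimes b'.
\end{equation}

\begin{lemm}\label{ampl}
Let $(T_j)$ be left invariant weights on $\gM$, indexed by an orthonormal basis of $\bar\cE$. For $x\in\widetilde M^+$ with diagonal entries $x_{jj}\in M\otimes B(\cE)$, put $\widetilde T(x)=\sum_j(T_j\otimes\id)(x_{jj})\otimes1$.
\begin{enumerate}
\item[i)] The weight $\widetilde T$ is left invariant, and $\widetilde\gM$ is a Haar bimodule.
\item[ii)] If $T_j=T$ for all $j$, then the flow of $\widetilde T$ is $\gamma\otimes\id$, and the dual of $\widetilde\gM$ is the amplification of $\widehat\gM$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $x\in\cM_{\widetilde T}^+$, the matrix coefficients of $x_{jj}$ lie in $\cM_{T_j}$. So \eqref{inv} follows from \eqref{amp} for finite sums of vectors $\tilde u$, and this suffices. A right invariant weight is built symmetrically.

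In ii), the lifted weight is $\Phi\otimes\Tr\otimes\Tr$, which gives the flow. By \eqref{amp} and \eqref{U1}, $\widetilde U$ is the tensor product of $U$ with the map which carries leg $1'$ to leg $1$, carries leg $3$ to leg $2'$, and fixes the other legs. Its slices therefore generate $\widehat M\otimes B(\cE)\otimes B(\bar\cE)$, acting on $H$ and on legs $1$ and $2$. Moreover
$$\widetilde U^*(x\otimes b_1\otimes b'_2)\widetilde U=U^*(x\otimes1)U\otimes b_{1'}\otimes b'_2 .$$
After the flip, this is the amplified co-product.
\end{proof}

\subsection{Cocycle perturbations}

\begin{prop}\label{pert}
Let $(\mathsf w_t)$ be a $\sigma^\Phi$-cocycle with values in $\beta(N)$. The operator-valued weight $T'$ with $[DT':DT]_t=\mathsf w_t$ is left invariant, and has the same fundamental unitary as $T$.
\end{prop}

\begin{proof}
The weight $T'$ exists by the theorems of Connes and Haagerup, since $\mathsf w_t$ commutes with $\alpha(N)$. Let $\Phi'$, $\Lambda'$, $\sigma'$ be the associated objects.

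The maps $\kappa_t(x)=\sigma_t^\Phi(x)\mathsf w_t^*$ form a one-parameter group of isometries of $\beta(N)$. Let $x\in\beta(N)$ be entire for $\kappa$, and let $a\in\cN_\Phi$ and $b\in\cN_{\Phi'}$. The formula for right multiplication by analytic elements, applied to the balanced weight, gives $ax\in\cN_{\Phi'}$, $bx^*\in\cN_\Phi$ and
$$\Lambda'(ax)=J\kappa_{i/2}(x)^*J\LP(a),\qquad\LP(bx^*)=J\kappa_{-i/2}(x)J\Lambda'(b).$$
The operators on the right lie in $\ha(N)$, which commutes with $\hb(N)$. In particular, $b\in\gn_{T'}$ implies $bx^*\in\gn_T$. Since $U$ commutes with $1\otimes\beta(N)$, it commutes with $1\otimes\ha(N)$, by Proposition \ref{rel}.

Fix $b\in\gn_{T'}$ and $u,w\in D_\beta$. Put $m=b_{u,w}$ and $\xi=\lambda_w^*U(u\otimes\Lambda'(b))$. As $(bx^*)_{u,w}=mx^*$, formula \eqref{U1} gives $\LP(mx^*)=J\kappa_{-i/2}(x)J\xi$. So, if $y=x^*x'$ with $x,x'$ entire for $\kappa$, then
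$$my\in\cN_{\Phi'}\quad\text{and}\quad\Lambda'(my)=J\sigma'_{i/2}(y)^*J\xi .$$
As $\Lambda'$ is closed, this property passes to $\sigma$-weak limits of the pairs $(y,\sigma'_{i/2}(y))$. These $y$ span a $\sigma'$-invariant, $\sigma$-weakly dense subspace of $\beta(N)$, hence a core for $\sigma'_{i/2}$ on $\beta(N)$. We may thus take $y=1$:
$$\Lambda'(b_{u,w})=\lambda_w^*U(u\otimes\Lambda'(b)).$$
If $(f_j)$ is a basis of $H_\beta$, it follows that
$$\Phi'((b^*b)_{u,u})=\sum_j\|\Lambda'(b_{u,f_j})\|^2=\|u\otimes\Lambda'(b)\|^2=(T'(b^*b)u|u).$$
So $T'$ is left invariant, and $U$ satisfies \eqref{U1} for $T'$.
\end{proof}

\begin{theo}\label{thB}
Let $T$ be a left invariant weight on a Haar bimodule, with flow $\gamma$. The formula $[DT':DT]_t=\beta(\mathsf u_t^*)$ defines a bijection between the left invariant weights $T'$ and the unitary $\gamma$-cocycles $\mathsf u$ in $N$. The flow of $T'$ is $\Ad\mathsf u_t\circ\gamma_t$. The fundamental unitary, the dual $\widehat\gM$ and the restriction of $\gamma$ to the center $Z(N)$ depend only on $\gM$.
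\end{theo}

\begin{proof}
Since $\beta$ is an anti-representation, $\beta(\mathsf u_t^*)$ is a $\sigma^\Phi$-cocycle exactly when $\mathsf u$ is a $\gamma$-cocycle. The perturbed flow is then $\Ad\mathsf u_t\circ\gamma_t$. By Proposition \ref{pert} and \S\ref{fund}, it only remains to see that $[DT':DT]_t\in\beta(N)$ for every left invariant $T'$.

We use Connes' $2\times2$ matrix trick. Apply Lemma \ref{ampl} with $\cE=\mathbb C^2$, $T_1=T$ and $T_2=T'$. The lifted modular group sends $1\otimes1\otimes e_{21}\in\tilde\beta(\widetilde N)$ to $[DT':DT]_t\otimes1\otimes e_{21}$. By Proposition \ref{flow}, this element lies in $\tilde\beta(\widetilde N)=\beta(N)\otimes1\otimes B(\bar\cE)$.
\end{proof}

\section{Duality}
Let $\ell_t$ denote the translations of $L^2(\R)$. The following fact is classical \cite{CT}.

\begin{lemm}\label{stab}
For any flow $\gamma$ on $N$, the flow $\gamma_t\otimes\Ad\ell_t$ on $N\otimes B(L^2(\R))$ preserves a n.s.f. weight.
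\end{lemm}

\begin{proof}
Integration along the flow is a normal faithful operator-valued weight onto the fixed points. It is bounded on $1\otimes f$ for $f\in C_c(\R)^+$, hence semi-finite. Compose it with any n.s.f. weight on the fixed points.
\end{proof}

\begin{theo}\label{thC}
Let $\gM$ be a Haar bimodule, and let $\gamma$ be the flow of a left invariant weight. Then $\widehat\gM$ is a Haar bimodule. It has the co-involution $x\mapsto Jx^*J$, and a left invariant weight with flow $\gamma_{-t}$. The dual of $\widehat\gM$ is isomorphic to $\gM$ as a Hopf bimodule over $N$.
\end{theo}

\begin{proof}
Amplify by $\cE=L^2(\R)$, and perturb $\widetilde T$ by the cocycle $1\otimes\ell_t$. The new left invariant weight has flow $\gamma_t\otimes\Ad\ell_t$, which preserves a n.s.f. weight on $\widetilde N$. By Theorem \ref{thA}, $\widetilde\gM$ thus underlies a measured quantum groupoid.

The dual does not depend on the weights, by Theorem \ref{thB}. So, by Lemma \ref{ampl}, the dual of $\widetilde\gM$ is the amplification of $\widehat\gM$. By Theorem \ref{les}, this is a Haar bimodule with a left invariant weight whose flow is $\gamma_{-t}\otimes\Ad\ell_{-t}$. A second perturbation by $1\otimes\ell_t$ gives a left invariant weight $T_1$ whose flow is $\gamma_{-t}\otimes\id$.

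Let $p\in B(\cE)$ be the projection onto a unit vector $e$. The formula
$$T_1(x\otimes p\otimes p^t)=\widehat T(x)\otimes p\otimes1$$
defines a normal faithful operator-valued weight $\widehat T$ from $\widehat M$ to $\alpha(N)$. The projection $1\otimes p\otimes p^t$ lies in the centralizer of the lift of $\nu\otimes\Tr$ by $T_1$. Hence $\widehat T$ is semi-finite, and its modular group acts on $\hb(N)$ by $\gamma_{-t}$. Formulas \eqref{inv} and \eqref{amp}, for the vectors $u\otimes e\otimes\bar e$, show that $\widehat T$ is left invariant.

The co-involution of Theorem \ref{les} sends $x\otimes p\otimes p^t$ to $Jx^*J\otimes p\otimes p^t$. So $\widehat R(x)=Jx^*J$ is a co-involution of $\widehat\gM$, and $\widehat R\widehat T\widehat R$ is right invariant.

We may now apply Lemma \ref{ampl} to $\widehat\gM$. It shows that the amplification of the bi-dual of $\gM$ is the bi-dual of $\widetilde\gM$. By Theorem \ref{les}, the latter is isomorphic to $\widetilde\gM$ over $\widetilde N$. Such an isomorphism fixes $\tilde\alpha(1\otimes p)\tilde\beta(1\otimes p)$. Its restriction to this corner is the required isomorphism.
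\end{proof}

\part{The modular condition}

\section{Characterization of measured quantum groupoids}
Let $z$ be the largest central projection of $N$ such that $Nz$ is finite. It is fixed by every automorphism.

\begin{prop}\label{crit}
A flow $\gamma$ on $N$ has a cocycle perturbation which preserves a n.s.f. weight if and only if $\gamma$ preserves a n.s.f. trace on $Z(N)z$.
\end{prop}

\begin{proof}
We treat the two summands separately.

Suppose that $N$ is properly infinite. Choose a sequence of isometries $v_j$ with $\sum v_jv_j^*=1$. Then $\mathsf u_t=\sum_jv_j\gamma_t(v_j^*)$ is a cocycle, and $\Ad\mathsf u_t\circ\gamma_t$ sends $v_ixv_j^*$ to $v_i\gamma_t(x)v_j^*$. This flow is conjugate to $\gamma\otimes\id$ on $N\otimes B(L^2(\R))$. Perturb it by $1\otimes\ell_t$ and apply Lemma \ref{stab}.

Suppose now that $N$ is finite. Its center-valued trace $E$ commutes with all automorphisms. If $\mu$ is an invariant n.s.f. trace on $Z(N)$, then $\mu\circ E$ is invariant.

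Conversely, assume that a perturbation $\gamma'$ of $\gamma$ preserves a n.s.f. weight. Choose any n.s.f. trace $\mu$ on $Z(N)$, and let $h$ be the density of the invariant weight with respect to $\mu\circ E$. Write $\mu\circ\gamma_{-t}=\mu(k_t\,\cdot)$. Invariance means that $h=k_t\gamma'_t(h)$.

Define the \emph{median} $m(h)$ as the positive injective operator affiliated with $Z(N)$ whose spectral projections are
$$\chi_{(0,s]}(m(h))=\chi_{[1/2,1]}\big(E(\chi_{(0,s]}(h))\big)\qquad(s>0).$$
The right side is increasing and right-continuous in $s$, with limits $0$ and $1$, so the definition makes sense. The map $m$ commutes with automorphisms and is increasing on commuting operators. We have $m(kh)=k\,m(h)$ for every positive injective $k$ affiliated with $Z(N)$. Indeed, this is clear when $k$ takes countably many values, and any $k$ lies between such an operator and $1+\varepsilon$ times it.

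Therefore $m(h)=k_t\gamma_t(m(h))$. This means that $\mu(m(h)\,\cdot)$ is $\gamma$-invariant.
\end{proof}

\begin{theo}\label{thD}
A Haar bimodule underlies a measured quantum groupoid if and only if its canonical flow on $Z(N)$ preserves a n.s.f. trace on $Z(N)z$. This is always so when $N$ is properly infinite, or has atomic center, for instance when $N$ is a factor.
\end{theo}

\begin{proof}
By Theorem \ref{thA}, all the axioms other than the modular condition hold for every pair $(T,\nu)$. By Theorem \ref{thB}, the flows of the left invariant weights are exactly the cocycle perturbations of one of them. We conclude by Proposition \ref{crit}. For the last assertion, note that a flow on an atomic abelian algebra is trivial.
\end{proof}

\section{Examples}\label{exa}
Let $N$ be abelian and let $\theta$ be any flow on $N$. We construct a Haar bimodule with flow $\theta$. Write $\theta_s=\Ad e^{isk}$ on $L^2(N)$, using the canonical implementation. If $y$ is a self-adjoint operator acting on another tensor factor, we put $\theta_y(n)=e^{iky}ne^{-iky}$.

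\subsection{Definition}
On $L^2(\R)$, let $q$ be multiplication by the variable, and let $x$ be self-adjoint with $e^{isq}xe^{-isq}=x-s$. Equip $A_0=L^\infty(\R)$ with the co-product $q\mapsto q_1+q_2$ and the Lebesgue integral $\varphi_0$.

The algebra $P$ generated by $N$ and the $e^{is(k+q)}$ is the crossed product $N\rtimes_\theta\R$. Its commutant is generated by the $e^{isq}$ and by $\theta_x(N)$. The restriction of $\id\otimes\varphi_0$ to $P$ is the canonical operator-valued weight $E$ from $P$ to $N$.

Let $Q$ be the von Neumann algebra of the $ax+b$ group $G$, with its usual co-product. Its Plancherel weight $\varphi$ is left and right invariant. The dilations form a group of group-like unitaries $e^{isp}$. The modular function of $G$ is non-trivial on them, so we can normalize $p$ in such a way that $\sigma_t^\varphi(p)=p+t$.

Let $A=A_0\otimes Q$ act on $L=L^2(\R)\otimes L^2(G)$, with tensor product co-product $\Gamma_A^0$. We twist it:
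$$\Gamma_A=\Ad\Omega\circ\Gamma_A^0,\qquad\Omega=e^{-ip_1q_2}.$$
Both iterates of $\Gamma_A$ are obtained from the iterate of $\Gamma^0_A$ by conjugating with $e^{-i(p_1q_2+p_1q_3+p_2q_3)}$. So $\Gamma_A$ is co-associative.

The weight $\varphi_A=\varphi_0\otimes\varphi$ is left invariant for $\Gamma_A$. Indeed, applying $\varphi$ to the second copy of $Q$ in $\Gamma_A^0(a)$ gives an operator which is trivial on the first copy of $Q$, and so commutes with $\Omega$. We then use invariance of $\varphi_0$.

Now let $M=P\otimes Q\subset B(L^2(N))\otimes A$ act on $\cH=L^2(N)\otimes L$. With $Z=e^{i(k+q)p}\in M$, put
$$\alpha(n)=n,\qquad\beta(n)=\theta_p(n)=ZnZ^*,\qquad\Gamma=(\id\otimes\Gamma_A)|_M,\qquad\Gamma^0=(\id\otimes\Gamma^0_A)|_M .$$
We identify $\cH\,{}_\beta{\otimes}_\alpha\cH$ with $\cH\otimes L$ by $\xi\otimes(\Lambda_\nu(n)\otimes l)\mapsto\beta(n)\xi\otimes l$. For $y\in\alpha(N)'=N\otimes B(L)$, the operator $1\otimes_Ny$ then becomes $(\beta\otimes\id)(y)$.

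\begin{prop}
$(N,M,\alpha,\beta,\Gamma)$ is a Hopf bimodule.
\end{prop}

\begin{proof}
The ranges of $\alpha$ and $\beta$ commute. We have $\Gamma(\alpha(n))=\alpha(n)\otimes1$ and $\Gamma(\beta(n))=\theta_{p_1+p_2}(n)=1\otimes_N\beta(n)$.

Since $\Gamma(M)\subset M\otimes A$, it commutes with $M'\otimes_N1$, and with $e^{isq}$ and $Q'$ acting on the second factor. The remaining generators of $1\otimes_NM'$ are the operators
$$1\otimes_N\theta_x(n)=\theta_{p_1+x_2}(n)=\Omega\,\theta_{x_2}(n)\,\Omega^*.$$
They commute with $\Gamma(M)$, because $\theta_{x_2}(n)$ commutes with the generators $N$, $e^{is(k+q_1+q_2)}$ and $\Gamma^0(Q)$ of $\Gamma^0(M)$. So $\Gamma$ takes its values in the fiber product.

Finally, $\Gamma_A$ is implemented by a unitary on $L\otimes L$, which does not involve $L^2(N)$. So, on the triple tensor product $\cH\otimes L\otimes L$, the maps $\Gamma*\id$ and $\id*\Gamma$ are restrictions of $\id\otimes\Gamma_A\otimes\id$ and $\id\otimes\id\otimes\Gamma_A$. Co-associativity follows.
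\end{proof}

\subsection{Invariant weights}

\begin{theo}\label{thE}
The weight $T=E\otimes\varphi$ is left invariant, and $T_R=\Ad Z\circ T\circ\Ad Z^*$ is right invariant. The flow of $T$ is $\theta$. So every flow on an abelian von Neumann algebra is the flow of a Haar bimodule.
\end{theo}

\begin{proof}
Let $y\in M^+$, and let $u\in\cH$ be $\beta$-bounded. Then $\lambda_u=R^\beta(u)\otimes1_L$, where $R^\beta(u):L^2(N)\to\cH$ is the associated module map. As $T$ is the restriction of $\id\otimes\varphi_A$, left invariance of $\varphi_A$ gives $T(y_{u,u})=R^\beta(u)^*T(y)R^\beta(u)$. Applying $\nu$, we obtain \eqref{inv}.

For right invariance, note that $\Omega\,\Gamma^0(Z)=(Z\otimes1)Y$, with $Y=e^{i(k+q_1+q_2)p_2}$. Hence
$$(T_R\otimes\id)\Gamma(ZyZ^*)=\Ad(Z\otimes1)\big[(T\otimes\id)(Y\Gamma^0(y)Y^*)\big].$$
We first apply $\varphi$ to the first copy of $Q$, on which $Y$ does not act. By right invariance of $\varphi$, $\Gamma^0(y)$ is then replaced by an operator which is trivial on both copies of $Q$. This operator commutes with $q_1$, $q_2$ and $p_2$, so $\Ad Y$ acts on it as $\Ad e^{ikp_2}$. Integrating over $q_1$, we find that the bracket equals $\theta_{p_2}(T(y))$. Therefore
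$$(T_R\otimes\id)\Gamma(ZyZ^*)=\theta_{p_1+p_2}(T(y))=1\otimes_NT_R(ZyZ^*).$$
For $\eta=\sum_j\Lambda_\nu(n_j)\otimes l_j$ we have $\rho_\eta\xi=\sum_j\beta(n_j)\xi\otimes l_j$. As $T_R$ is a $\beta(N)$-bimodule map, we deduce that
$$T_R(\rho_\eta^*\Gamma(y)\rho_\eta)=\rho_\eta^*(1\otimes_NT_R(y))\rho_\eta .$$
Applying $\nu\circ\beta^{-1}$ gives $\Psi(\rho_\eta^*\Gamma(y)\rho_\eta)=(T_R(y)\eta|\eta)$ for a dense set of vectors $\eta$. This is right invariance.

Finally $\sigma^\Phi_t=\sigma_t^{\nu\circ E}\otimes\sigma_t^\varphi$, and $\sigma^{\nu\circ E}$ fixes $N$ pointwise. So
$$\sigma_t^\Phi(\beta(n))=\theta_{p+t}(n)=\beta(\theta_t(n)).\qedhere$$
\end{proof}

\begin{coro}\label{cor}
There is a Haar bimodule, with separable predual and abelian basis, which underlies no measured quantum groupoid. For no choice of $T$, $T_R$ and $\nu$ do its modular groups $\sigma^\Phi$ and $\sigma^\Psi$ commute.
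\end{coro}

\begin{proof}
Take for $\theta$ the suspension of a non-singular transformation which has no equivalent $\sigma$-finite invariant measure \cite{O}. This flow preserves no n.s.f. trace, so Theorems \ref{thE} and \ref{thD} give the first assertion. The second follows from Enock's theorem \cite[Appendix]{E1}, by which commuting modular groups yield a measured quantum groupoid.
\end{proof}

Thus the commutation of $\sigma^\Phi$ and $\sigma^\Psi$, from which the modulus and the scaling operator of \cite[\S5]{L} are defined, does not extend to all Haar bimodules. The antipode, uniqueness and duality do, by Theorems \ref{thA}, \ref{thB} and \ref{thC}.

\end{document}
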